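# The optimal SWAP gate in a lossy cavity using shortcuts to adiabatic passage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately two atoms can exchange their qubits through a cavity of cooperativity $C=g^2/\kappa\gamma$, counting every emitted photon as a failure. Among all schemes that conserve the parity of the excitation number, with any atomic levels, pulses and duration, the smallest error is $\sqrt{2/C}$ to leading order. The same holds for the iSWAP gate. Explicit shortcuts to adiabatic passage approach this limit. For atoms with a single cavity transition we construct a one-step gate with error $1.58/\sqrt C$, and prove that excitation-conserving pulses cannot go below $1.5/\sqrt C$. With no symmetry assumption the error is at least $1.06/\sqrt C$. All of these results follow from inequalities valid at finite $C$.

## 1. Introduction

A cavity mode can connect any two atoms of a quantum register, and the SWAP gate is the basic operation for moving qubits within it. Pellizzari *et al* [1] transferred a qubit between two atoms by adiabatic passage. Sangouard *et al* [2] built a SWAP gate from four such transfers. Beige *et al* [3] obtained it in one step from quantum Zeno dynamics, and Pachos and co-workers [4] combined Zeno dynamics with adiabatic passage to produce phase gates.

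Shortcuts to adiabatic passage replace slow evolution by a designed trajectory, for example one derived from a Lewis–Riesenfeld invariant [5]. Liang, Ji, Wang and Zhang [6] used them in a three-step SWAP scheme and reported a simulated fidelity of 99% for a toroidal microcavity.

Speed alone does not remove dissipation, because faster pulses put more population into the cavity. Balancing cavity decay against spontaneous emission gives errors of order $C^{-1/2}$ [7], so the quality of a scheme is measured by its prefactor. For one adiabatic transfer, Goto and Ichimura [8] found the optimal success probability, which is $\exp(-\sqrt{2/C})$ in our convention. Jandura *et al* [9] obtained an average infidelity $1.79/\sqrt C$ for a controlled-Z gate, which amounts to about $5.4/\sqrt C$ for a SWAP made of three such gates.

These results concern particular mechanisms. The transfer limit does not settle the SWAP problem: only $|01\rangle$ and $|10\rangle$ have to move, and charging one transfer to each of them gives $1/\sqrt{2C}$, half of the value proved below. Limits valid for all local controls are known for directly interacting atoms [10]. To our knowledge the optimal prefactor of a cavity-mediated SWAP gate has not been determined for any general class of controls.

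In this paper we obtain the following values of the coefficient of $C^{-1/2}$. The classes are defined in section 2.1.

| Controls | Lower bound | Achieved |
|---|---|---|
| I. Arbitrary | $3\sqrt2/4\approx1.06$ | $\sqrt2$ |
| II. Parity conserving, any level scheme | $\sqrt2$ | $\sqrt2$ |
| III. Excitation conserving, one cavity transition, as in [2,6] | $3/2$ | $\sqrt{10}/2\approx1.58$ |

Section 2 defines the error and shows how to bound it from a designed trajectory. Section 3 constructs the gates, and section 4 proves the lower bounds. Section 5 evaluates the results for realistic parameters, and section 6 concludes.

## 2. Preliminary theory

### 2.1. Model and gate error

Atoms $A$ and $B$ each have finitely many levels, including the qubit states $|0\rangle$ and $|1\rangle$. They couple to a cavity mode with annihilation operator $b$. The Hamiltonian ($\hbar=1$) and the decay operator are

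$$H=h_A+h_B+h_c+g\sum_{j=A,B}(bS_j^\dagger+b^\dagger S_j),\tag{1}$$

$$\Gamma=\kappa b^\dagger b+\Gamma_A+\Gamma_B,\qquad \Gamma_j\ge\gamma S_j^\dagger S_j.\tag{2}$$

Here $S_j$ describes the cavity-coupled transitions of atom $j$, the operator $\Gamma_j$ vanishes on its ground levels, and $\gamma$ is the total population decay rate. The controls $h_A,h_B,h_c$ act on one subsystem each. They are piecewise continuous in time and may be arbitrarily strong. We cut off the photon number at an arbitrary value of at least two, and no result depends on this value.

A scheme is *excitation conserving* if $h_c$ commutes with $b^\dagger b$ and each atom has a non-negative integer observable $N_j$ with the following properties. It commutes with $h_j$ and $\Gamma_j$, it is lowered by one by $S_j$, it equals $1$ on $|0\rangle$, and it vanishes only on $|1\rangle$. Then $N=N_A+N_B+b^\dagger b$ is conserved. We consider three classes.

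- **Class I** contains all schemes of the form (1), (2).
- **Class II** contains those that conserve parity. Each atom has a parity operator, equal to $+1$ on $|1\rangle$ and $-1$ on $|0\rangle$, which commutes with $h_j,\Gamma_j$ and anticommutes with $S_j$. Also $h_c$ commutes with $(-1)^{b^\dagger b}$. This includes all excitation-conserving schemes, as well as counter-rotating Raman couplings and parametric driving of the cavity.
- **Class III** contains the excitation-conserving schemes with $S_j=|1\rangle_j\langle e|$ and $N_j=1-|1\rangle_j\langle1|$. Any number of further levels is allowed, but no laser couples $|1\rangle$ to them.

Let $J$ embed the two-qubit space by $J|ij\rangle=|ij\rangle|0\rangle_c$. The evolution with no emission is the contraction $V(t)$ given by

$$i\dot V=(H-i\Gamma/2)V,\qquad V(0)=J.$$

For maps on the two-qubit space we write $\langle M,M'\rangle=\frac14{\rm tr}\,M^\dagger M'$ and $\|M\|_2^2=\langle M,M\rangle$. The mean emission probability and the error with respect to a target $U$ are

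$$p(t)=1-\|V(t)\|_2^2=\int_0^t\langle V,\Gamma V\rangle\,dt',\qquad \varepsilon=1-|z|^2,\qquad z=\langle JU,V(T)\rangle.\tag{3}$$

We write $p=p(T)$, so that $0\le p\le\varepsilon$. Unless stated otherwise, $U$ is the SWAP gate.

The error $\varepsilon$ also controls the full master equation. Let $K_k$ be the Kraus operators of the gate, restricted to the qubit space, with $K_0=J^\dagger V(T)$. The entanglement fidelity is $F_e=\sum_k|{\rm tr}\,U^\dagger K_k|^2/16$. The average fidelity is $\bar F=(4F_e+s)/5$, where $s=\sum_k\|K_k\|_2^2$ lies between $F_e$ and $1$. Therefore $\bar F\ge F_e\ge1-\varepsilon$.

In an excitation-conserving scheme the input $|11\rangle$ never emits, so $K_k|11\rangle=0$ for $k\ne0$. Hence $|{\rm tr}\,U^\dagger K_k|^2\le3\,{\rm tr}\,K_k^\dagger K_k$ for these $k$. Since $\sum_{k\ne0}{\rm tr}\,K_k^\dagger K_k\le4\varepsilon$, for any branching ratios

$$\varepsilon/4\le1-F_e\le\varepsilon.\tag{4}$$

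If every emission lowers $N$ or removes the atom from the model, all traces with $k\neq0$ vanish, and $1-F_e=\varepsilon$ exactly.

### 2.2. Invariants and designed trajectories

The projector onto a solution of the lossless Schrödinger equation is a Lewis–Riesenfeld invariant. Inverse engineering prescribes this solution and then solves for the pulses [5]. The following lemma turns such a trajectory, exact or approximate, into a bound for the lossy system.

**Lemma 1.** *Let $W(t)$ be a piecewise smooth map with $W(0^-)=J$ and $W(T^+)=JU$. Define*

$$P=\int\langle W,\Gamma W\rangle\,dt,\qquad R=\int\|i\dot W-HW\|_2\,dt+\sum_{\rm jumps}\|W(t^+)-W(t^-)\|_2 .$$

*Then $\sqrt\varepsilon\le\sqrt P+2R$.*

*Proof.* Put $\Delta=V-W$, $r=i\dot W-HW$ and $d=\sup_t\|\Delta\|_2$. Between jumps, $\dot\Delta=-iH\Delta-\Gamma V/2+ir$, so

$$\frac{d}{dt}\left(\|\Delta\|_2^2+p(t)\right)\le{\rm Re}\,\langle W,\Gamma V\rangle+2d\|r\|_2 .$$

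A jump changes $\|\Delta\|_2^2$ by at most $2d$ times its size. Integration and the Cauchy–Schwarz inequality give

$$\|\Delta(t)\|_2^2+p(t)\le\sqrt{P\,p(t)}+2dR.$$

Since $\sqrt{Px}-x\le P/4$, we have $d^2\le P/4+2dR$, and so $d\le\sqrt P/2+2R$. Thus $Z=\|\Delta(T^+)\|_2^2+p$ satisfies $Z\le\sqrt{PZ}+R\sqrt P+4R^2$, which implies $\sqrt Z\le\sqrt P+2R$. Finally, $Z=2-2\,{\rm Re}\,z\ge\varepsilon$. ∎

## 3. Shortcuts to adiabatic passage for the SWAP gate

The scheme of [6] cannot be used as it stands. Its first two steps leave $|00\rangle$ and $|11\rangle$ unchanged and map $|01\rangle\to-|1a\rangle$ and $|10\rangle\to-|a1\rangle$, where $|a\rangle$ is an auxiliary ground level. Its third step applies to each atom a unitary that takes $|a\rangle$ to $-|0\rangle$. Such a unitary must take $|0\rangle$ to a state orthogonal to $|0\rangle$. The input $|00\rangle$ is therefore not returned, and $F_e\le9/16$ even without dissipation. We first give a correct gate for the same atoms.

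### 3.1. One step with one cavity transition

We use the ground levels $|0\rangle,|1\rangle,|a\rangle$ and one excited level $|e\rangle$. We take $S_j=|1\rangle_j\langle e|$, $\Gamma_j=\gamma|e\rangle_j\langle e|$ and $h_c=0$. Both atoms see the same lasers,

$$h_j=\Omega_0(t)|e\rangle_j\langle0|+\Omega_a(t)|e\rangle_j\langle a|+{\rm H.c.}$$

As in [3], the aim is to reverse the sign of the singlet while the cavity blocks the triplet. As in [4], the level $|a\rangle$ keeps the excited population small. We add pulse shapes that balance the two losses at every instant. For $|t|\le T/2$ choose

$$\Omega_0=\eta g\,{\rm sech}\,\omega t,\qquad \Omega_a=-\eta g\cos\varphi\tanh\omega t,\qquad \omega=\eta g\sin\varphi,\qquad \sin\varphi=\eta\sqrt{\frac{5\kappa}{2\gamma}}.\tag{5}$$

**Theorem 1.** *For $0<\eta\le\min\{1,\sqrt{2\gamma/5\kappa}\}$, the class III pulses (5) implement the SWAP gate with*

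$$\sqrt\varepsilon\le\left[(1+\eta^2)\frac{\sqrt{10}}{2\sqrt C}\right]^{1/2}+10\eta^2+12e^{-\omega T/2}.\tag{6}$$

*Proof.* Write $|jk\rangle_\pm=(|jk\rangle\pm|kj\rangle)/\sqrt2$, omit the cavity state when it is the vacuum, and set $u=\Omega_0/g$. We specify $W$ on the inputs $|11\rangle$, $|01\rangle_-$, $|01\rangle_+$ and $|00\rangle$. The first is stationary.

The states $|k1\rangle_-$ with $k=0,a,e$ do not couple to the cavity. On them we take

$$\psi_-=q_0|01\rangle_--iq_e|e1\rangle_-+q_a|a1\rangle_-,$$

$$q_0=-\tanh\omega t,\qquad q_e=\sin\varphi\,{\rm sech}\,\omega t,\qquad q_a=-\cos\varphi\,{\rm sech}\,\omega t .$$

These functions satisfy $\dot q_0=-\Omega_0q_e$, $\dot q_a=-\Omega_aq_e$ and $\dot q_e=\Omega_0q_0+\Omega_aq_a$. So $\psi_-$ is an exact lossless solution, and it runs from $|01\rangle_-$ to $-|01\rangle_-$.

For the other two inputs we take the dark states with their first non-adiabatic correction,

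$$\psi_+=|01\rangle_+-\frac u{\sqrt2}|11\rangle|1\rangle_c-\frac{i\dot u}{2g}|e1\rangle_+,$$

$$\psi_{00}=|00\rangle-\sqrt2u\,|01\rangle_+|1\rangle_c+\frac{u^2}{\sqrt2}|11\rangle|2\rangle_c-\frac{i\sqrt2\dot u}{g}|0e\rangle_+ .$$

In each line $H$ annihilates the sum of the terms that contain no $\dot u$. The residuals $r=i\dot\psi-H\psi$ are

$$r_+=\frac{\ddot u}{2g}|e1\rangle_++\frac{i\dot u}{2g}\big(\Omega_0|01\rangle_++\Omega_a|a1\rangle_+\big),$$

$$r_{00}=\frac{\sqrt2\ddot u}{g}|0e\rangle_++i\dot u\Big[\sqrt2u|11\rangle|2\rangle_c+2u\big(|00\rangle+|ee\rangle\big)+\frac{\sqrt2\Omega_a}{g}|0a\rangle_+\Big].$$

Using $\Omega_0^2+\Omega_a^2\le\eta^2g^2$, we find

$$\|i\dot W-HW\|_2\le\frac{3|\ddot u|}{4g}+\frac{\sqrt{41}}4\eta|\dot u|.$$

Now $\int|\dot u|\,dt\le2\eta$ and $\int|\ddot u|\,dt\le2\eta\omega\le2g\eta^2$. The residuals therefore contribute less than $5\eta^2$ to $R$.

At either end of the pulse, the squared distances of $\psi_-,\psi_+,\psi_{00}$ from their ideal values are at most $2$, $3/4$ and $9/2$ times ${\rm sech}^2(\omega T/2)$. The two jumps thus contribute less than $6e^{-\omega T/2}$ to $R$.

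Adding the excited-state and photon populations of the three trajectories gives

$$4P\le\int_{-\infty}^\infty\Big[\gamma q_e^2+\kappa\Big(\frac52u^2+u^4\Big)+\frac{9\gamma}{4g^2}\dot u^2\Big]dt=\frac{2\sqrt{10}}{\sqrt C}\Big(1+\frac{2\eta^2}{15}+\frac{3\eta^4}8\Big).$$

The last factor is at most $1+\eta^2$, and Lemma 1 gives (6). ∎

At fixed $\kappa/\gamma$, the choice $\eta^2=C^{-1/4}/\ln C$ and $\omega T=\ln C$ gives $\varepsilon\le(\sqrt{10}/2+o(1))/\sqrt C$.

### 3.2. Two transfers with a doubled cavity transition

A smaller error is possible if one atom has the double-$\Lambda$ structure of [1]. Let $A$ be a $\Lambda$ system with levels $|0\rangle,|1\rangle,|e\rangle$. Let the six levels of $B$ be the product of a memory qubit and an identical $\Lambda$ system, called $B'$. The cavity, the lasers and the decay act on $B'$ in the same way for both memory states. Initially the memory holds the qubit of $B$, and $B'$ is in $|1\rangle$.

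The gate has three steps, all of which conserve the excitation number:

1. Transfer the qubit of $A$ to $B'$.
2. Exchange the two ground-state qubits inside atom $B$.
3. Transfer the qubit of $B'$ to $A$.

The second step is a single-atom operation on ground levels, and we regard it as instantaneous. The third is the mirror image of the first. For the transfers we prescribe the cavity amplitude and solve for the lasers, as in [11], with no adiabatic or Zeno approximation.

Drive the transitions $|0\rangle\leftrightarrow|e\rangle$ of $A$ and $B'$ with Rabi frequencies $\Omega_A$ and $\Omega_B$. The state $|11\rangle$ of $AB'$ is stationary. The state

$$\psi=\alpha|01\rangle-ix|e1\rangle-c|11\rangle|1\rangle_c+iy|1e\rangle+\beta|10\rangle$$

solves the lossless equation when

$$\dot\alpha=-\Omega_Ax,\quad \dot x=\Omega_A\alpha-gc,\quad \dot c=g(x-y),\quad \dot y=gc-\Omega_B\beta,\quad \dot\beta=\Omega_By.\tag{7}$$

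Put $k=\sqrt{\kappa/2\gamma}$, $\omega=2gk\xi$ and $\tau=\tanh\omega t$, where $\xi>0$ is a free parameter. Choose

$$c=\sqrt{\xi/2}\;{\rm sech}\,\omega t,\qquad x=kc(1-\xi\tau),\qquad y=kc(1+\xi\tau),$$

$$\alpha^2=\frac{1-\tau}2\Big\{1-\xi(1+\tau)\Big[\frac12+k^2(1-\xi\tau)^2\Big]\Big\},\qquad\beta(t)=\alpha(-t),$$

$$\Omega_A(t)=\Omega_B(-t)=\frac{\dot x+gc}{\alpha},\tag{8}$$

with $\alpha>0$. Each transfer runs over $|t|\le T/4$, so the whole gate takes time $T$.

**Theorem 2.** *For $0<\xi\le\gamma/[2(\gamma+\kappa)]$, the pulses (8) are bounded and implement the SWAP gate with*

$$\sqrt\varepsilon\le\left[\Big(1+\frac{\xi^2}6\Big)\sqrt{\frac2C}\right]^{1/2}+12e^{-\omega T/4}.\tag{9}$$

*The same bound holds for the iSWAP gate if step 2 is an iSWAP.*

*Proof.* We have $\xi(1+2k^2)\le1/2$ and $(1+\tau)(1-\xi\tau)^2\le2$. The braces in $\alpha^2$ are therefore at least $1/2$. It follows that $c/\alpha$ is bounded, and so is $\Omega_A$.

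The second and third equations of (7) hold by construction. The first follows from them and from

$$\alpha^2+x^2=\frac{1-\tau}2-\frac{c^2}2=1-2g\int_{-\infty}^txc\,dt'.$$

The last two follow by time reversal. Thus $\psi$ is an exact, normalized solution.

Each of the two transfers is active for half of the inputs, so

$$P\le\int_{-\infty}^\infty\big[\gamma(x^2+y^2)+\kappa c^2\big]dt=\kappa\int_{-\infty}^\infty c^2(2+\xi^2\tau^2)\,dt=\Big(1+\frac{\xi^2}6\Big)\sqrt{\frac2C}.$$

Only the four truncations contribute to $R$. The formula for $\alpha^2$ gives $1-\alpha^2\le\frac{17}{16}(1+\tau)$. At $t=-T/4$ we then have

$$\|\psi-|01\rangle\|^2=2(1-\alpha)\le\tfrac{17}4e^{-\omega T/2},$$

and the other three ends are the same by symmetry. Hence $R\le4\sqrt{17/8}\,e^{-\omega T/4}<6e^{-\omega T/4}$, and Lemma 1 gives (9). ∎

The value $\sqrt{2/C}$ is what [1,8] suggest for two successive transfers. We now prove that no scheme of class II can improve on it, even one that moves both qubits at once.

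## 4. Lower bounds on the gate error

**Theorem 3.** *Every SWAP gate satisfies*

$$\varepsilon\ge\min\left\{\frac14,\ \frac1{2+\sqrt C/\nu}\right\},\qquad \nu=\begin{cases}3\sqrt2/4&\text{in class I},\\ \sqrt2&\text{in class II},\\ 3/2&\text{in class III}.\end{cases}\tag{10}$$

*The class II bound also holds for the iSWAP gate.*

Combine this with Theorem 2, letting $T\to\infty$ and then $\xi\to0$. For $C\ge8$, the infimum $\varepsilon_*$ of the error over class II satisfies, for both gates,

$$\boxed{\ \frac1{2+\sqrt{C/2}}\le\varepsilon_*\le\sqrt{\frac2C}\ }\tag{11}$$

The proof of Theorem 3 follows an observable that local controls cannot change. This is also the strategy of the entanglement bounds in [10]. Our observable acts on two copies of the system, as in the two-copy formula for operator entanglement [12]. This lets it compare the evolution of different inputs.

### 4.1. Two copies of the system

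Let $X_j$ exchange the two copies of atom $j$, and put $Q=(X_A-X_B)/2$, so that $-1\le Q\le1$. Write $H^{(2)}=H\otimes1+1\otimes H$, and define $\Gamma^{(2)}$ in the same way. For $L=b,S_A,S_B$ define

$$L_\pm=(L\otimes1\pm1\otimes L)/\sqrt2 .$$

The operator $X_j$ commutes with $\Gamma^{(2)}$ and with every term of $H^{(2)}$ except the cavity coupling of atom $j$. That coupling equals $g\sum_\pm(b_\pm S_{j\pm}^\dagger+{\rm H.c.})$. Since $X_jS_{j\pm}X_j=\pm S_{j\pm}$, for any vectors $\Theta,\Theta'$

$$\langle\Theta|[H^{(2)},X_j]|\Theta'\rangle=2g\Big(\langle S_{j-}\Theta|X_j\,b_-\Theta'\rangle-\langle b_-\Theta|X_j\,S_{j-}\Theta'\rangle\Big).\tag{12}$$

As input we take a product $\Phi$ of a Bell state of the two $A$ qubits and a Bell state of the two $B$ qubits, exactly one of which is the singlet. There are six such states, and they form an orthonormal basis of the antisymmetric subspace of $\mathbb C^4\otimes\mathbb C^4$. Each is maximally mixed on either copy. Each satisfies $Q\Phi=-\sigma\Phi$ with $\sigma=\pm1$, and $U\otimes U$ reverses this eigenvalue.

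Define

$$\Phi(t)=(V\otimes V)\Phi,\qquad m(t)=\Big\langle\Phi(t)\Big|\frac{1+\sigma Q}2\Big|\Phi(t)\Big\rangle .$$

Then $m(0)=0$. We first show that a good gate brings $m$ close to one.

With $G=V^\dagger V$ we have $G\otimes G\ge G\otimes1+1\otimes G-1$, and so $\|\Phi(T)\|^2\ge1-2p$. Write $V(T)=zJU+E$, where $\|E\|_2^2=\varepsilon-p$. Then

$$\Phi(T)=z^2(JU\otimes JU)\Phi+(E\otimes V+zJU\otimes E)\Phi .$$

The operator $(1-\sigma Q)/2$ annihilates the first term. The second has norm at most $2\sqrt{\varepsilon-p}$. Therefore

$$m(T)\ge1-2p-4(\varepsilon-p).\tag{13}$$

Next we bound the growth of $m$. The decay term cannot increase it, because $\Gamma^{(2)}$ and $1+\sigma Q$ are commuting positive operators. Hence

$$\dot m\le\frac\sigma2\langle\Phi(t)|\,i[H^{(2)},Q]\,|\Phi(t)\rangle.\tag{14}$$

By (12) and the Cauchy–Schwarz inequality,

$$\dot m\le g\|b_-\Phi(t)\|\sum_j\|S_{j-}\Phi(t)\|\le\sqrt{\frac C2}\,\sum_L\|L_-\Phi(t)\|^2,\tag{15}$$

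where $L$ now runs over $\sqrt\kappa\,b$, $\sqrt\gamma\,S_A$ and $\sqrt\gamma\,S_B$.

Put $M_L=V^\dagger LV$. Since $V$ is a contraction and $\Phi$ is maximally mixed on either copy,

$$\|L_-\Phi(t)\|^2\le\|LV\|_2^2-{\rm Re}\,\langle\Phi|M_L^\dagger\otimes M_L|\Phi\rangle.\tag{16}$$

Moreover, (2) and (3) give $\sum_L\|LV\|_2^2\le\dot p$.

### 4.2. Classes I and II

For class I, let $\bar m$ be the average of $m$ over all six inputs. The average of the matrix element in (16) is

$$\frac{|{\rm tr}\,M_L|^2-{\rm tr}\,M_L^\dagger M_L}{12}\ge-\frac13\|LV\|_2^2 .$$

Thus $\dot{\bar m}\le\frac43\sqrt{C/2}\;\dot p$.

For class II we average over only two of the inputs, $\Phi_\pm=(\Phi_1\pm\Phi_2)/\sqrt2$, which have $\sigma=\pm1$. Here

$$\Phi_1=\frac{|00\rangle|11\rangle-|11\rangle|00\rangle}{\sqrt2},\qquad\Phi_2=\frac{|01\rangle|10\rangle-|10\rangle|01\rangle}{\sqrt2}.\tag{17}$$

The average of the matrix element in (16) is now $\frac12\sum_{n=1,2}\langle\Phi_n|M_L^\dagger\otimes M_L|\Phi_n\rangle$. This vanishes, because each copy has a definite parity in $\Phi_n$, while $M_L$ reverses parity. Thus $\dot{\bar m}\le\sqrt{C/2}\;\dot p$.

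In both cases $\bar m(T)\le p\sqrt C/\nu$. Combining this with (13) gives

$$1\le\Big(2+\frac{\sqrt C}\nu\Big)p+4(\varepsilon-p).\tag{18}$$

Since $0\le p\le\varepsilon$, the bound (10) follows.

For the iSWAP gate, replace the minus signs in (17) by plus signs and take $Q=-(X_A+X_B)/2$. Again $Q\Phi_\pm=\mp\Phi_\pm$, and $U\otimes U$ exchanges $\Phi_+$ with $\Phi_-$. The remaining steps are unchanged.

### 4.3. Class III

We keep the inputs (17) and evaluate the commutator more precisely. Put

$$o=V|11\rangle,\qquad\psi=V|01\rangle,\qquad\chi=V|10\rangle,\qquad\Psi=V|00\rangle .$$

These vectors have $N=0,1,1,2$, and $o$ equals $|11\rangle|0\rangle_c$ up to a phase. Define non-negative amplitudes by

$$x_1^2=\sum_j\big(\|S_j\psi\|^2+\|S_j\chi\|^2\big),\qquad c_1^2=\|b\psi\|^2+\|b\chi\|^2,$$

$$x_2^2=\sum_j\|S_j\Psi\|^2,\qquad c_2=\|b\Psi\| .$$

They satisfy

$$\gamma(x_1^2+x_2^2)+\kappa(c_1^2+c_2^2)\le4\dot p.\tag{19}$$

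Let $L$ be any of $b$, $S_A$, $S_B$ or $D=S_A-S_B$. Write $L\psi=l_\psi o$ and $L\chi=l_\chi o$, and put $\zeta_L=l_\psi\chi-l_\chi\psi$. Then

$$L_-\Phi_1(t)=\tfrac12(L\Psi\otimes o+o\otimes L\Psi),\qquad L_-\Phi_2(t)=\tfrac12(\zeta_L\otimes o+o\otimes\zeta_L).$$

Each of these vectors contains one excitation, shared symmetrically between the copies. Both $X_A$ and $X_B$ therefore leave it unchanged, and (12) gives

$$\langle\Phi_1(t)|[H^{(2)},Q]|\Phi_2(t)\rangle=\frac g2\big(\langle D\Psi|\zeta_b\rangle-\langle b\Psi|\zeta_D\rangle\big).\tag{20}$$

Since $V$ is a contraction, $\|\zeta_b\|\le c_1$ and $\|\zeta_D\|\le\sqrt2x_1$. Also $b\zeta_b=0$, so only the zero-photon part of $D\Psi$ contributes to (20).

This is where the single cavity transition matters. In the zero-photon part of $S_A\Psi$, atom $A$ is in $|1\rangle$ and $B$ is not. In that of $S_B\Psi$ the reverse holds. The two parts are orthogonal, so their difference has norm at most $x_2$.

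The average of the right side of (14) over $\Phi_\pm$ is at most half the modulus of (20). Hence

$$\dot{\bar m}\le\frac g4\big(x_2c_1+\sqrt2\,x_1c_2\big).\tag{21}$$

We also follow the single excitation itself. With $Y=N_B-N_A$, put

$$n(t)=\tfrac14\big[\langle\psi|(1+Y)|\psi\rangle+\langle\chi|(1-Y)|\chi\rangle\big].$$

Then $n(0)=0$. The argument that led to (13), applied to one copy, gives

$$n(T)\ge1-2p-2(\varepsilon-p).$$

Decay cannot increase $n$, and $i[H,Y]=ig(bD^\dagger-b^\dagger D)$. Therefore

$$\dot n\le\frac g{\sqrt2}\,x_1c_1.\tag{22}$$

Combining (21) and (22),

$$5\dot{\bar m}+\dot n\le g\begin{pmatrix}x_2&x_1\end{pmatrix}\mathsf M\begin{pmatrix}c_1\\c_2\end{pmatrix},\qquad \mathsf M=\begin{pmatrix}5/4&0\\1/\sqrt2&5\sqrt2/4\end{pmatrix}.$$

The matrix $4-\mathsf M\mathsf M^T$ has diagonal entries $39/16$ and $3/8$ and determinant $17/128$. It is positive, so $\mathsf M$ has norm less than $2$. By (19),

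$$5\dot{\bar m}+\dot n\le2g\sqrt{x_1^2+x_2^2}\sqrt{c_1^2+c_2^2}\le4\sqrt C\,\dot p .$$

Integration gives $6-12p-22(\varepsilon-p)\le4\sqrt C\,p$. This implies (18) with $\nu=3/2$ and completes the proof of Theorem 3. ∎

The same estimates explain the constant in Theorem 1. Let $p_{00}=\frac\gamma4\int x_2^2\,dt$ be the contribution of spontaneous emission from the input $|00\rangle$. From (21) and (22),

$$4\dot{\bar m}+\dot n\le gx_2c_1+\sqrt{5/2}\;gx_1\sqrt{c_1^2+c_2^2}.$$

Integration gives $5-18\varepsilon\le4\sqrt{Cp\,p_{00}}+\sqrt{10C}\,p$. If $p_{00}\le\delta^2\varepsilon$ with $\delta\ge0$, then

$$\varepsilon\ge\frac5{18+(\sqrt{10}+4\delta)\sqrt C}.\tag{23}$$

As $\delta\to0$, the leading coefficient becomes $\sqrt{10}/2$. A class III gate can therefore beat the coefficient of Theorem 1 only if a non-vanishing fraction of its error comes from spontaneous emission on the input $|00\rangle$. This is the process that a Zeno blockade is designed to suppress.

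## 5. Feasibility analysis

We use the parameters $(g,\kappa,\gamma)/2\pi=(750,3.5,2.62)$ MHz quoted in [6], taking $\gamma$ as the total decay rate. Then $C\approx6.13\times10^4$. The numbers below are evaluations of (6), (9) and (10), not simulations.

| Scheme | Settings | Guaranteed $\varepsilon$ | Lower bound for its class |
|---|---|---|---|
| Section 3.2 (class II) | $\xi=0.2$, $gT=120$ | $\le0.585\%$ | $0.564\%$ |
| Section 3.1 (class III) | $\eta=0.01$, $\omega T=20$ | $\le0.664\%$ | $0.598\%$ |

By section 2.1, both gates have average fidelity above $99.3\%$ for any branching ratios. Three controlled-Z gates of the type in [9] would give an infidelity of about $2.2\%$, although that scheme has the advantage of driving only the cavity.

The gate of section 3.2 is within 4% of the optimum for its class. It takes about 25 ns, excluding the single-atom step, compared with $600/g\approx127$ ns in [6]. The gate of section 3.1 needs fewer levels and no individual addressing. Its guarantee requires weak pulses, however, and the listed settings take about 23 μs. We have not optimized the terms of (6) that determine this time.

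The bounds also restrict what a simulation can find. A fidelity above 97.6% is reported in [6] for $\kappa=g$ and $\gamma=0.1g$. There $C\le10$, so (10) gives $\varepsilon>0.24$. Equation (4) then gives $\bar F\le1-\varepsilon/5<95.2\%$ for every class III scheme. The reported value therefore cannot be an average gate fidelity.

## 6. Conclusion

We have shown that the optimal error of a parity-conserving SWAP or iSWAP gate in a lossy cavity is $\sqrt{2/C}+O(1/C)$, and have given pulses that approach it. Extra levels, detunings, non-adiabatic driving and simultaneous exchange cannot lower the leading term. For the atoms of [2,6], one pair of global pulses gives a correct SWAP gate whose leading coefficient is within 6% of the best possible under excitation-conserving control.

Two constants remain undetermined. The optimal coefficient lies between $3/2$ and $\sqrt{10}/2$ in class III, and between $3\sqrt2/4$ and $\sqrt2$ for controls that break parity. Except where (4) applies, the lower bounds concern the evolution with no emission. They do not limit the conditional fidelity of heralded gates [13], or schemes that correct emission events.
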